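\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{quest}{Questions}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\boW}{\mathcal{W}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\sll}{\mathfrak{sl}_2}

\begin{document}
\title{Cableable finite type invariants of two-component links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Akhmetiev's problem for links of two components: there are infinitely many algebraically independent finite type invariants which transform under cabling like a power of the linking number. The first one has type 6 and we give it explicitly. We turn the colored Jones function of a link into an element of a Weyl algebra, where cabling is multiplication by an exponential of wheels, and we take a determinant. We also show that cables cannot be replaced by closed braids in this result.
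\end{abstract}
\maketitle

\section{Introduction and notation}

Arnold showed in \cite{arn} that the helicity of a magnetic field is an average linking number of its field lines. The search for other link invariants that could play this role leads to the following notion. An invariant $v$ of oriented links of $\mu$ components in $S^3$ is \emph{$k$-cableable} if
\begin{equation}\label{cab}
v(L')=(p_1\cdots p_\mu)^k\,v(L)
\end{equation}
whenever $L'$ is obtained from $L$ by replacing the $i$-th component by its $(p_i,q_i)$-cable, with $p_i\neq0$, for every $i$. It is \emph{cableable} if this holds for some $k\ge0$. Akhmetiev's problem, as formulated by Melikhov in \cite{mel}, asks for a cableable finite type invariant which is not a function of the linking numbers.

Akhmetiev proposed an analytic solution for $\mu=3$ (see \cite{akh} and the discussion in \cite{mel}). Melikhov \cite{mel} recently gave a solution for every $\mu\ge3$, built from the Conway polynomial; for $\mu=3$ it is 4-cableable and of type 7. As far as we know, no example was known for $\mu=2$, and it is suggested in \cite{mel2} that nothing simpler than Akhmetiev's invariant, apart from the linking number, may be cableable. Here we settle the case $\mu=2$.

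Our starting point is March\'e's computation of the Kontsevich integral of torus knots \cite{mar}. He shows that cabling only contributes wheels, glued along graphs. He then removes most of these graphs with a grading, which exists because polynomials and exponentials are algebraically independent. In the second part, we use this independence to extract from the colored Jones function of a link $L$ an element $R_L$ of a Weyl algebra, and we show that cabling multiplies $R_L$ by an exponential of wheels. The gluings of these wheels to $\log R_L$ are iterated commutators. In the third part, we remove all of them with a trace, and we obtain the following theorem.

\begin{thm*}
Write $L=K_1\cup K_2$ for a two-component link and $\ell$ for its linking number. There are cableable finite type invariants $v_2,v_3,\ldots$ of $L$, with rational values, such that $\ell,v_2,v_3,\ldots$ are algebraically independent.

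The first one is 4-cableable and of type 6. It is given by
\begin{equation}\label{v2}
v_2=\ell^4\Big(a_2(K_1)+a_2(K_2)+\frac{\ell^2-1}{24}\Big)+2\ell^2j_4+456\,j_3^2+1200\,j_6,
\end{equation}
where $a_2$ is the coefficient of $z^2$ in the Conway polynomial, and $j_3,j_4,j_6$ are the coefficients of $h^3n^2m^2$, $h^4n^2m^2$, $h^6n^4m^4$ in $\log(J_L(n,m)/nm)$ (see \ref{norm} for the normalization of the colored Jones function $J_L$).
\end{thm*}

Thus $v_2$ needs fewer components and has lower type than the known examples. On links with $\ell=0$, it is 16 times the square of the Sato--Levine invariant.

Melikhov's invariants satisfy \eqref{cab} for all satellites. In the last part, we show that for two components only the multiples of powers of $\ell$ do so, even if the satellites are required to be closed braids. The problem remains open for knots.

The series $R_L$ is Rozansky's $U(1)$-reducible contribution to the Jones function, and its construction by an integral over spheres follows \cite{roz1,roz2}. We include a proof as we need to control its coefficients. A diagrammatic splicing formula is given in \cite{mm}. The trace we use is classical (see \cite{pu}), and so is the passage from a trace to a determinant (see \cite{hs}). Baader and March\'e \cite{bm} showed that the leading asymptotics of Vassiliev knot invariants along ergodic flows only depend on helicity.

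\subsection{Normalizations of the colored Jones function}\label{norm}

All links are oriented, and all components have framing 0. Let $Z$ be the Kontsevich integral (see \cite{bn,lm}). We apply to $Z(L)$ the weight system of $\sll$ with its trace form, coloring $K_1$ and $K_2$ by the irreducible representations of dimensions $n$ and $m$, and we multiply the part of degree $d$ by $h^d$. The result is a series $J_L(n,m)\in\Q[n,m][[h]]$, odd in $n$ and in $m$, with constant term $nm$. Its coefficient of $h^d$ is an invariant of type $d$, which means of type at most $d$.

With $[n]=\sinh(nh/2)/\sinh(h/2)$, the unknot has invariant $[n]$ and the positive Hopf link $H$ has invariant $[nm]$. We have $J_L(n,1)=J_{K_1}(n)$, and for a knot $K$,
\begin{equation}\label{casson}
\log\big(J_K(n)/n\big)=\Big(\frac1{24}-a_2(K)\Big)(n^2-1)h^2+O(h^3).
\end{equation}

We set $x=hn$ and $y=hm$, which embeds $\Q[[x,y,h]]$ in $\Q[n,m][[h]]$. We give \emph{weight} 1 to $x$ and $y$, and weight 2 to $h$. A series is \emph{even} if it is invariant under $(x,y)\mapsto(-x,-y)$.

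\subsection{Satellites and twists}

A pattern is a knot $P$ in a solid torus. We denote by $P(L)$ the link obtained by replacing $K_1$ by its satellite of pattern $P$. By \cite{ms}, for given $P$ and $n\geq 1$ there are finitely many series $\gamma_\nu\in\Q[[h]]$, $\nu\ge1$, such that for every $L$,
\begin{equation}\label{sat}
J_{P(L)}(n,m)=\sum_\nu\gamma_\nu J_L(\nu,m).
\end{equation}
For the $(p,q)$-cable with $p>0$, the formula of Rosso--Jones and Morton \cite{rj,mor} says that for every odd polynomial $F$,
\begin{equation}\label{rj}
\sum_\nu\gamma_\nu F(\nu)=e^{-hpq(n^2-1)/4}\sum_{i=-(n-1)/2}^{(n-1)/2}e^{hq((2pi+1)^2-1)/4p}F(2pi+1).
\end{equation}
This is the $\sll$ version of the first steps of \cite[Section 2.1]{mar}.

The next lemma will extend our identities to linking number zero.

\begin{lem}\label{twist}
A rational finite type invariant of two-component links which vanishes whenever $\ell\ne0$ is zero.
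\end{lem}
\begin{proof}
Insert $k$ full twists between parallel arcs of the two components of a link. This adds $k$ to $\ell$. The value of a finite type invariant on this sequence is a polynomial in $k$ (see \cite{tr}), and here it vanishes for all $k$ but at most one.
\end{proof}

\section{An operator attached to a link}

\subsection{Separating the exponentials}

\begin{prop}\label{R}
If $\ell\neq0$, there is a unique even series $R_L\in\Q[[x,y,h]]$ such that
\begin{equation}\label{defR}
2\ell\sinh(h/2)\,J_L(n,m)=e^{\ell xy/2h}R_L(x,y)-e^{-\ell xy/2h}R_L(x,-y).
\end{equation}
Its constant term is 1. Each of its coefficients is a polynomial, independent of $L$, in $\ell^{\pm1}$ and in finitely many coefficients of $J_L$.
\end{prop}

\begin{proof}
\emph{Existence.} Cutting each component at a point, we see $Z(L)$ as the closure of a group-like series of diagrams on two intervals. Let $\Omega$ be the exponential of wheels of \cite{blt}. On each interval, we apply the inverse of the Poincar\'e--Birkhoff--Witt map, and then $\partial_\Omega^{-1}$. This is the unwheeling of \cite[Section 1.1]{mar}. Both operations preserve group-like elements, so we get the exponential of a series of connected diagrams with legs of two colors. The degree one part of this series is $\ell$ times the strut with one leg of each color.

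The weight system turns such a diagram into an invariant polynomial function of two vectors $\va,\vb$ in the three-dimensional space $\sll^*$. This is a polynomial in $\va\cdot\va$, $\vb\cdot\vb$ and $\va\cdot\vb$. We normalize the scalar product so that the strut gives $\frac12\va\cdot\vb$.

Let $\xi\in\sll$ have eigenvalues $\pm s$. Then:
\begin{itemize}
\item the trace of $e^\xi$ in the representation of dimension $n$ is $\sinh(ns)/\sinh s$;
\item the value of $\Omega$ at $\xi$ is $\sinh(s)/s$;
\item the average of $e^{\langle\va,\xi\rangle}$ over the sphere of radius $n$ is $\sinh(ns)/ns$.
\end{itemize}
Expanding in $\xi$, we see that for any polynomial $F(\va)$, the trace of the symmetrization of $\partial_\Omega F$ is $n$ times the average of $F$ over this sphere. Hence $J_L/nm$ is the average of the unwheeled series over the spheres of radii $n$ and $m$.

A connected diagram with $k$ legs and first Betti number $g$ has degree $k+g-1$. We rescale $\va$ and $\vb$ by $h$. The radii become $x$ and $y$, and the diagram carries the factor $h^{g-1}$. The variable $u=\va\cdot\vb$ is uniformly distributed on $[-xy,xy]$, so
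$$J_L=\frac1{2h^2}\int_{-xy}^{xy}e^{S_0/h}\,M\,du,\qquad M=\exp(S_1+hS_2+h^2S_3+\cdots),$$
where $S_g\in\Q[[x^2,y^2,u]]$ collects the diagrams with $g$ loops. This identity is read in $\Q[n,m][[h]]$, after the substitution $u=h^2u'$. The series $M$ has constant term 1.

A tree other than a strut has at least three legs, two of which meet at a vertex. Its polynomial therefore has degree at least 3, and vanishes when $\va$ and $\vb$ are proportional. It follows that $S_0=\pm\ell xy/2$ at $u=\pm xy$, and that $S_0'=\partial_uS_0$ has constant term $\ell/2$. So $S'_0$ is invertible, and
$$G=\sum_{i\ge0}\Big(-\frac h{S_0'}\,\partial_u\Big)^i\Big(\frac M{S'_0}\Big)\in\Q[[x^2,y^2,u,h]]$$
satisfies $(S_0'+h\partial_u)G=M$. Thus $hGe^{S_0/h}$ is a primitive of the integrand. We obtain \eqref{defR} with $R_L=\ell\,h^{-1}\sinh(h/2)\,G|_{u=xy}$, whose constant term is 1.

\emph{Uniqueness and coefficients.} We write both sides of \eqref{defR} as formal sums of monomials $x^ay^bh^c$, where $c$ may be negative. The two exponentials have weight 0, so the identity splits according to weight. Let $\rho_{abc}$ be the coefficients of $R_L$. Taking the part of weight $d$ and putting $h=\ell$ in it, the right-hand side becomes the finite sum
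$$\sum_{a+b+2c=d}\rho_{abc}\,\ell^c\;x^ay^b\big(e^{xy/2}-(-1)^be^{-xy/2}\big).$$
The series $x^ay^b(e^{xy/2}-(-1)^be^{-xy/2})$ do not depend on $L$. They are linearly independent, because $e^{xy}$ is not a rational function. Hence each $\rho_{abc}\ell^c$ is a fixed linear combination of finitely many Taylor coefficients of the sum. By the left-hand side of \eqref{defR}, each of those is a power of $\ell$ times a coefficient of $\sinh(h/2)J_L$.
\end{proof}

By uniqueness, $R_H=1$, and exchanging the two components of $L$ exchanges $x$ and $y$ in $R_L$.

\subsection{A Weyl algebra and its trace}

\begin{defn}
Let $\ell$ be a non-zero rational number and $\kappa=2h/\ell$. We denote by $\boW_\ell$ the space $\Q[[x,y,h]]$ with the product
$$f\circ g=\sum_{i\ge0}\frac{\kappa^i}{i!}\,\partial_y^if\;\partial_x^ig.$$
We define $\tau:\boW_\ell\to\Q[[h]]$ by $\tau(f)=\big(e^{-\kappa\partial_x\partial_y/2}f\big)\big|_{x=y=0}$.
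\end{defn}

The product and $\tau$ respect the weight, and the even series form a subalgebra. The product is associative since it is a composition of differential operators: writing derivatives on the right, we have
\begin{equation}\label{op}
f(x,\kappa\partial_x)\big(g\,e^{xy/\kappa}\big)=(f\circ g)\,e^{xy/\kappa}.
\end{equation}
For a power series $\Phi$, we write $\Phi^\circ(f)$ for its value computed with the product $\circ$.

\begin{lem}\label{trace}\leavevmode
\begin{enumerate}
\item[\rm(i)] If $f$ and $g$ are even, then $\tau(f\circ g)=\tau(g\circ f)$.
\item[\rm(ii)] If $z$ is a linear form in $x,y$ and $\Phi$ is a power series, then $\tau(\Phi^\circ(z))=\Phi(0)$.
\item[\rm(iii)] For non-zero rationals $\alpha,\beta$, the map $f\mapsto f(\alpha x,\beta y)$ is an isomorphism $\boW_\ell\to\boW_{\alpha\beta\ell}$. The map $f\mapsto f(y,x)$ is an anti-automorphism of $\boW_\ell$. Both commute with $\tau$.
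\end{enumerate}
\end{lem}
\begin{proof}
We use the generating series $e_{s,t}=e^{sx+ty}$, which satisfies
$$e_{s,t}\circ e_{s',t'}=e^{\kappa ts'}e_{s+s',t+t'},\qquad\tau(e_{s,t})=e^{-\kappa st/2}.$$

(i) These formulas give
$$\tau(e_{s,t}\circ e_{s',t'})=\exp\frac\kappa2\big(ts'-st'-st-s't'\big).$$
Exchanging the two factors has the same effect as changing the signs of $s'$ and $t'$. Hence $\tau(g\circ f)=\tau(f\circ g(-x,-y))$ for all $f$ and $g$.

(ii) Let $z=sx+ty$. The series $e^{\kappa st\lambda^2/2}e_{\lambda s,\lambda t}$ form a one-parameter group in $\lambda$ with derivative $z$ at the origin, so they are equal to $\exp^\circ(\lambda z)$. Their image by $\tau$ is 1, so $\tau$ kills every positive power of $z$.

(iii) This is read off from the definitions.
\end{proof}

\subsection{A formula for satellites}

\begin{prop}\label{product}
Let $L$ have linking number $\ell\ne0$ and let $P$ be a pattern of winding number $p\ne0$. Set $\widetilde R(x,y)=R_{P(H)}(x/p,\ell y)$. Then
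$$R_{P(L)}(x,y)=(\widetilde R\circ R_L)(px,y),$$
the product being taken in $\boW_\ell$.
\end{prop}
\begin{proof}
Fix $n$. We apply \eqref{sat} to $H$ and \eqref{defR} to $P(H)$, whose linking number is $p$. This gives
\begin{align*}
p\sum_\nu\gamma_\nu\,2\sinh(\nu y/2)&=e^{pny/2}R_{P(H)}(hn,y)-e^{-pny/2}R_{P(H)}(hn,-y)\\
&=\Big[R_{P(H)}(hn,2\partial_\nu)\,2\sinh(\nu y/2)\Big]_{\nu=pn}.
\end{align*}
All terms lie in $\Q[[y,h]]$, so we may compare the coefficients of the powers of $y$. We find that for every odd polynomial $F$,
$$p\sum_\nu\gamma_\nu F(\nu)=\Big[R_{P(H)}(hn,2\partial_\nu)F\Big]_{\nu=pn}.$$

We take $F(\nu)=2\ell\sinh(h/2)J_L(\nu,m)$, order by order in $h$. The left-hand side becomes $2p\ell\sinh(h/2)J_{P(L)}(n,m)$. On the right, we put $x'=h\nu$. Then $2\partial_\nu=\ell\kappa\partial_{x'}$, and $hn=x'/p$ at the point of evaluation. So the operator is $\widetilde R(x',\kappa\partial_{x'})$, followed by $x'=px$.

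By \eqref{op}, it sends the first term of \eqref{defR} to $e^{p\ell xy/2h}(\widetilde R\circ R_L)(px,y)$. It sends the second term to the same expression with $-y$ in place of $y$. This holds for all $n$, and we conclude by the uniqueness in proposition \ref{R}.
\end{proof}

For a cable, the left factor is an exponential of wheels. Let $f(s)=\frac12\log\frac{\sinh(s/2)}{s/2}$ be the series which defines $\Omega$, and set
$$\Phi_p(s)=\frac{p\sinh s}{\sinh ps}=\exp\big(2f(2s)-2f(2ps)\big).$$

\begin{prop}\label{cable}
Let $P$ be the $(p,q)$-cable, with $p>0$, and let $z=\frac12(y+\frac qpx)\in\boW_1$. Then
$$R_{P(H)}(x,y)=e^{h(pq-q/p)/4}\;\Phi_p^\circ(z)(px,y).$$
\end{prop}
\begin{proof}
For every odd polynomial $G$, we have
$$p\sum_{i=-(n-1)/2}^{(n-1)/2}G(2pi+1)=\big[\Phi_p(\partial_\nu)G\big]_{\nu=pn}.$$
Indeed, on the generating series $G(\nu)=\sinh(\nu s)$, both sides are equal to $\Phi_p(s)\sinh(pns)$. So \eqref{rj} gives
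$$2p\sinh(h/2)J_{P(H)}=e^{-hpq(n^2-1)/4}\Big[\Phi_p(\partial_\nu)\big(e^{hq(\nu^2-1)/4p}\,2\sinh(\nu y/2)\big)\Big]_{\nu=pn}.$$
We move the Gaussian factor to the left of $\Phi_p(\partial_\nu)$. At $\nu=pn$, it combines with the prefactor into $e^{h(pq-q/p)/4}$. With $x'=h\nu$ and $\kappa=2h$, the operator $\partial_\nu$ is replaced by
$$\partial_\nu+\frac{hq\nu}{2p}=\frac12\Big(\kappa\partial_{x'}+\frac qpx'\Big).$$
This is the operator attached to $z$ by \eqref{op}. We conclude as in the preceding proof.
\end{proof}

\section{Cableable invariants}

\subsection{The determinant of a link}

\begin{defn}
For a link $L$ with $\ell\neq0$, we set
$$\Lambda(L)=\tau(\log^\circ R_L)=\sum_{d\ge1}t_d(L)\,h^d,$$
where the logarithm is taken in $\boW_\ell$.
\end{defn}

The logarithm converges because $R_L-1$ has positive weight. The series $e^{\Lambda(L)}$ plays the role of a determinant of $R_L$.

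\begin{prop}\label{det}
Let $L$ have non-zero linking number.
\begin{enumerate}
\item[\rm(i)] $\Lambda(L)$ does not depend on the order of the components.
\item[\rm(ii)] For every pattern $P$ of non-zero winding number, $\Lambda(P(L))=\Lambda(P(H))+\Lambda(L)$.
\item[\rm(iii)] Replacing a component by its $(p,q)$-cable adds $\frac14(pq-q/p)h$ to $\Lambda(L)$. In particular, it does not change $t_d(L)$ for $d\ge2$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) This follows from lemma \ref{trace}(iii).

(ii) By the Baker--Campbell--Hausdorff formula,
$$\log^\circ(\widetilde R\circ R_L)-\log^\circ\widetilde R-\log^\circ R_L$$
is a convergent sum of commutators of even series. It is killed by $\tau$, by lemma \ref{trace}(i). By lemma \ref{trace}(iii), the changes of variables in proposition \ref{product} do not affect $\tau\log^\circ$.

(iii) By (i) and (ii), it is enough to compute $\Lambda(P(H))$ for the cable pattern. If $p>0$, proposition \ref{cable} and lemma \ref{trace}(iii) give
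$$\Lambda(P(H))=\tfrac14(pq-q/p)h+\tau\big((\log\Phi_p)^\circ(z)\big).$$
The last term is $\log\Phi_p(0)=0$, by lemma \ref{trace}(ii).

If $p<0$, the cable is the $(-p,-q)$-cable with reversed orientation. Reversal is a satellite operation for which $P(H)$ is the negative Hopf link. This link has $J=[nm]$ and $R=1$, so by (ii) reversal does not change $\Lambda$.
\end{proof}

\subsection{Application to finite type invariants}

\begin{thm}\label{main}
For each $d\ge2$ there is a cableable finite type invariant $v_d$, equal to $\ell^{k_d}t_d$ on links with $\ell\neq0$, for some integer $k_d$. The invariants $\ell,v_2,v_3,\ldots$ are algebraically independent.
\end{thm}
\begin{proof}
By proposition \ref{R}, $t_d$ is a polynomial in $\ell^{\pm1}$ and in finitely many coefficients of $J_L$. For $k_d$ large enough, $\ell^{k_d}t_d$ is $\ell$ times a polynomial in $\ell$ and these coefficients. This expression defines a finite type invariant $v_d$ of all two-component links, which vanishes when $\ell=0$. Cabling multiplies $\ell$ by $p_1p_2$, so $v_d$ is $k_d$-cableable by proposition \ref{det}(iii).

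To prove independence, let $L_K$ be the union of a knot $K$ and a meridian. By \cite{bng}, we have $J_K(n)/[n]=N_K(x,h)$ for a series $N_K\in\Q[[x^2,h]]$. As $J_{L_K}=N_K(x,h)\,[nm]$, we have $R_{L_K}=N_K$. On series which do not involve $y$, the product $\circ$ is the usual one and $\tau$ is evaluation at $x=0$. Therefore
$$\Lambda(L_K)=\log N_K(0,h).$$

So $K\mapsto t_d(L_K)$ is an invariant of type $d$, additive under connected sum. On primitive diagrams of degree $d$, its symbol is the $\sll$ weight system, divided by $n$ and evaluated at $n=0$. On a chord with $d-1$ bubbles inserted, this weight system divided by $n$ is $\pm4^{d-1}(n^2-1)/2$, which is not zero at $n=0$. Hence the invariant has type exactly $d$, and these invariants are linearly independent for $d\geq2$.

It follows that the vectors $(t_2(L_K),\ldots,t_d(L_K))$ form an additive semigroup which spans $\Q^{d-1}$. Such a set is Zariski dense. Replacing $K$ by its $(p,1)$-cable in $L_K$ keeps the vector fixed and makes the linking number equal to $p$. Thus $\ell,t_2,\ldots,t_d$ are algebraically independent, and so are $\ell,v_2,\ldots,v_d$.
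\end{proof}

\subsection{The first invariant}

For $d=2$ we can take a small exponent. The next proposition completes the proof of the theorem of the introduction, where $v_2$ stands for this choice.

\begin{prop}\label{first}
The invariant $v_2$ defined by \eqref{v2} has type 6. It is equal to $\ell^4t_2$ when $\ell\ne0$, and it is 4-cableable on all two-component links.
\end{prop}
\begin{proof}
The type is clear, as $\ell$, $a_2$ and $j_d$ have types $1$, $2$ and $d$. Suppose that $\ell\neq0$, and write the ordinary logarithm of $R_L$ as
$$\log R_L=\lambda h+Q+\sigma h^2+B'hxy+Ex^2y^2+\cdots,\qquad Q=Ax^2+Bxy+Cy^2.$$
The dots stand for the other monomials of weight 4, which are killed by $\tau$, and for terms of higher weight. Up to weight 4, we have
$$\log^\circ R_L=\log R_L-\tfrac12(Q\circ Q-Q^2),$$
$$Q\circ Q-Q^2=\kappa(Bx+2Cy)(2Ax+By)+2\kappa^2AC.$$
As $\tau(xy)=-\kappa/2$ and $\tau(x^2y^2)=\kappa^2/2$, we get
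\begin{equation}\label{t2}
t_2=\sigma-\frac{B'}\ell+\frac{2E+B^2}{\ell^2}.
\end{equation}

We now express these coefficients through $J_L$. Let $U$ and $V$ be the even and odd parts, with respect to $y$, of $\ell xy/2h+\log R_L$. Then \eqref{defR} reads $\ell\sinh(h/2)J_L=e^U\sinh V$. We have
$$V=\frac{\ell hnm}2\,\theta,\qquad\theta=1+\frac{2B}\ell h+\frac{2B'}\ell h^2+O(h^3),$$
and so
\begin{equation}\label{logJ}
\log\frac{J_L}{nm}=\log\frac{h/2}{\sinh(h/2)}+U+\log\theta+\frac{V^2}6-\frac{V^4}{180}+\cdots.
\end{equation}
For $d\geq1$, the coefficient of $h^d$ has total degree in $(n,m)$ at most $d$ in $U$, and at most $d-1$ in $\log\theta$ and in the powers of $\theta$. Reading off the three monomials, we find
\begin{equation}\label{js}
j_3=\frac{\ell B}6,\qquad j_4=E+\frac{\ell B'+B^2}6,\qquad j_6=-\frac{\ell^3B'+3\ell^2B^2}{360}.
\end{equation}

The coefficient of $h^2$ in \eqref{logJ} is
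$$-\frac1{24}+\sigma+An^2+Cm^2+\frac{2B'}\ell-\frac{2B^2}{\ell^2}+\frac{\ell^2n^2m^2}{24}.$$
Putting $m=1$ and comparing with \eqref{casson} gives $A=(1-\ell^2)/24-a_2(K_1)$. In the same way, $C=(1-\ell^2)/24-a_2(K_2)$. The expression vanishes at $n=m=1$, which determines $\sigma$. Then \eqref{t2} becomes
\begin{equation}\label{t2bis}
\ell^4t_2=\ell^4\Big(a_2(K_1)+a_2(K_2)+\frac{\ell^2-1}{24}\Big)-3\ell^3B'+2\ell^2E+3\ell^2B^2.
\end{equation}
By \eqref{js}, we have
$$\ell B=6j_3,\qquad\ell^3B'=-360j_6-108j_3^2,\qquad\ell^2E=\ell^2j_4+60j_6+12j_3^2.$$
Substituting in \eqref{t2bis} gives \eqref{v2}.

Finally, fix the cabling parameters. By \eqref{sat}, the function $L\mapsto v_2(L')-(p_1p_2)^4v_2(L)$ is a finite type invariant. It vanishes for $\ell\neq0$ by proposition \ref{det}(iii), hence everywhere by lemma \ref{twist}.
\end{proof}

Let us give another form of $v_2$, which is better suited to examples. Let $\nabla_L=\sum c_{ij}x^iy^j$ be the symmetrized Alexander polynomial of $L$ evaluated at $(e^x,e^y)$, with the sign of the Conway potential function, so that $c_{00}=\ell$. Rozansky \cite{roz1,roz2} proved that $R_L=\ell/\nabla_L$ at $h=0$; we have not used this so far. It gives
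$$\ell B=-c_{11},\qquad\ell^2E=-\ell c_{22}+c_{20}c_{02}+\tfrac12c_{11}^2.$$

Let $\eta$ be the coefficient of $h^4$ in $\log\big(J_L(2,2)/J_{K_1}(2)J_{K_2}(2)\big)$, which only involves the ordinary Jones polynomial. In the coefficient of $h^4$ in \eqref{logJ}, the terms containing both $n$ and $m$ are $j_4n^2m^2-\ell^4n^4m^4/2880$. Hence $\eta=9j_4-5\ell^4/64$. Eliminating $B'$ from \eqref{t2bis} with the second formula of \eqref{js}, we obtain
\begin{multline}\label{alex}
v_2=\ell^4\Big(a_2(K_1)+a_2(K_2)+\frac{\ell^2-1}{24}\Big)-\frac{5\ell^6}{32}-2\ell^2\eta\\
-20\,\ell c_{22}+20\,c_{20}c_{02}+16\,c_{11}^2.
\end{multline}
The $c_{ij}$ are of finite type \cite{mur}, so lemma \ref{twist} extends \eqref{alex} to $\ell=0$. In that case $c_{20}=0$ by the Torres formula, and $v_2=16c_{11}^2$, where $c_{11}$ is the Sato--Levine invariant up to sign.

Here are four examples. The second is a cable of the first, and the third is a cable of $H$. The last one is the closure of the braid $\sigma_1\sigma_2^{-1}$ together with its axis; its components are unknotted.
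$$\begin{array}{l|c|c|c|c}
L&\ell&\nabla_L&\eta&v_2\\\hline
\text{trefoil and a meridian}&1&2\cosh x-1&-5/64&1\\
\text{same, trefoil $(2,1)$-cabled}&2&2(2\cosh2x-1)\cosh\frac{x+y}2&11/2&16\\
(2,4)\text{ torus link}&2&2\cosh\frac{x+y}2&-1/2&0\\
\sigma_1\sigma_2^{-1}\text{ and its axis}&3&2\cosh x+2\cosh y-1&-213/64&-7
\end{array}$$

We leave two questions open.

\begin{quest}\leavevmode
\begin{itemize}
\item Is there a non-constant cableable finite type invariant of knots? A knot gives a vector on which the Weyl algebra acts, rather than an element of this algebra, and the determinant is not available.
\item Is there an invariant of divergence-free vector fields modeled on $v_2$?
\end{itemize}
\end{quest}

\section{Braidings}

Following \cite{mel}, an invariant is \emph{$k$-braidable} if it satisfies \eqref{cab} whenever each component is replaced by a connected closed braid of degree $p_i$ in a tubular neighborhood. The examples of \cite{mel} have this property. The last line of the table shows that $v_2$ does not, and this is unavoidable.

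\begin{prop}
A rational $k$-braidable finite type invariant of two-component links is a constant multiple of $\ell^k$.
\end{prop}
\begin{proof}
Subtracting a multiple of $\ell^k$, we may assume that our invariant $v$ vanishes on $H$. Suppose that $v$ has type $d$, and let $w$ be its symbol, a linear form on diagrams of degree $d$ on two circles. It is enough to show that $w=0$, as we then conclude by descending induction on $d$.

\emph{First step: $w$ vanishes on a diagram if each of its components has a leg on the first circle.} By the STU relation, we may suppose that it is a chord diagram in which every chord has an end on the first circle. We realize it by a singular closed braid $K_1$ with axis $K_2$, as follows.

We take enough strands to put the ends lying on $K_1$ on different turns around the axis, in the prescribed order. Chords of the first circle are realized by double points of the braid. For a chord joining the two circles, we push a thin finger with a half twist from the braid to the prescribed point of the axis. One resolution of its tip lets the finger retract, and the other adds a turn around the axis, as in a Markov stabilization. So all resolutions are closed braids with their axis. These are braidings of $H$, and $v$ vanishes on them.

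\emph{Second step.} Let $E$ be a chord diagram with $e\geq1$ chords on the second circle. Let $D$ be a diagram of degree $d-e$ with $r$ legs on the second circle, and let $D^{\rm sym}$ be its average over the $r!$ orders of these legs. We claim that $w(D^{\rm sym}\#E)=0$.

Suppose first that $D$ is a chord diagram, realized by a singular link. We replace the second component by $p$ parallel strands, in which we insert a singular braid with $e$ double points. We choose this braid so that the result is connected and the ends of $E$ lie on the first $2e$ turns.

Consider the alternating sum of the values of $v$ over the resolutions of the original link and of the braid. It is zero, because by braidability each value is independent of the resolution of the braid. On the other hand, each original double point expands as a sum of double points, one for each choice of strands. So $w$ vanishes on the sum of the diagrams obtained by lifting each leg of $D$ on the second circle to one of the $p$ turns, and adding $E$.

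Lifting is compatible with the STU relation, so this last statement holds for every diagram $D$. Among the $p^r$ lifts, all but $O(p^{r-1})$ put the legs on distinct turns beyond the first $2e$, and among those all orders occur equally often. Dividing by $p^r$ and letting $p$ tend to infinity proves the claim.

\emph{Conclusion.} We show that $w(\Gamma)=0$ by induction on the number of legs of $\Gamma$ on the second circle. Let $E$ be the union of the components of $\Gamma$ with no leg on the first circle, and let $D$ be the rest. If $E$ is empty, the first step applies. Otherwise, by STU, $\Gamma$ is equal to $D^{\rm sym}\#E$ modulo diagrams with fewer legs on the second circle. As $E$ is a combination of chord diagrams, the second step applies.
\end{proof}

Cableable finite type invariants are therefore not all braidable, and this holds for every $\mu\ge2$. Indeed, if $\ell_{ij}$ denote the linking numbers, the product of $v_2(K_1\cup K_2)$ with the $\ell_{ij}^4$, for $i<j$ and $(i,j)\neq(1,2)$, is $4(\mu-1)$-cableable. It vanishes on $\mu$ fibers of the Hopf fibration, but not after the first fiber is replaced by the closed braid $\sigma_1\sigma_2^{-1}$.

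\end{document}
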